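# The Borel–Ritt problem for arbitrary weights and every opening

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give necessary and sufficient conditions for the mixed Borel–Ritt problem in ultraholomorphic classes of Beurling and Roumieu type. They apply to arbitrary weight functions, sequences and matrices, on sectors of every opening, including the critical one. This turns the sectorial extension theorem of Nenning, Rainer and Schindl into a characterization. For a single log-convex sequence $M$, we prove that the Borel map is onto exactly for openings less than $\pi\gamma(M)$, without any restriction on the growth of $M$. We also characterize the existence of continuous linear extension operators.

## 1. Introduction

### 1.1. Setting

Fix $\gamma>0$ and let $S_\gamma=\{|\arg z|<\gamma\pi/2\}$ be the unbounded sector in the Riemann surface of the logarithm. For a positive sequence $N=(N_k)_{k\ge0}$, let $X_N$ be the Banach space of holomorphic functions on $S_\gamma$ defined by one of the following two norms. We treat both settings at once, using a parameter $r$.

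**(D) Derivative bounds**, with $r=\gamma+1$:
$$\|f\|_N=\sup_{k,z}\frac{|f^{(k)}(z)|}{N_k},\qquad \mathcal Bf=\big(\lim_{z\to0}f^{(k)}(z)\big)_k.$$

**(U) Uniform asymptotics**, with $r=\gamma$:
$$\|f\|_N=\sup_{k,z}\frac{|f(z)-\sum_{j<k}a_jz^j|}{N_k|z|^k},\qquad \mathcal Bf=(a_k)_k.$$

For a sequence $b\ge0$, let $\Lambda_b$ be the Banach space of sequences $a$ with $|a_k|\le Cb_k$, normed by the least $C$. The Borel map $\mathcal B:X_N\to\Lambda_N$ has norm at most one. An *extension operator* is a continuous linear map $E$ with $\mathcal BEa=a$. The unit sequences are denoted by $e_p$.

A family $\mathcal N=(N^{(n)})_{n\ge1}$ of positive sequences is a *Beurling scale* if $2^kN^{(n+1)}_k\le C_nN^{(n)}_k$, and a *Roumieu scale* if $2^kN^{(n)}_k\le C_nN^{(n+1)}_k$. The spaces $X_{\mathcal N}$ and $\Lambda_{\mathcal N}$ are the projective limits in the first case and the inductive limits in the second. Put
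$$\omega_N(t)=\sup_{k\ge0}\log\frac{t^k}{N_k},\qquad u^\sharp_k=\sup_{t>0}t^ke^{-u(t)},\qquad T_su(t)=\frac1s\int_1^\infty\frac{u(ty)}{y^{1+1/s}}\,dy .$$
We write $T=T_r$, so that $Tu(t)=\int u(ty)\,d\nu(y)$ for a probability measure $\nu$ on $[1,\infty)$.

The usual classes arise from scales as follows. Round brackets and upper signs refer to the Beurling case, braces and lower signs to the Roumieu case.

* A *weight sequence* $M$ has $M_0=1$ and quotients $\mu_p=M_p/M_{p-1}$ that are nondecreasing and tend to $\infty$. The scales $(2^{\mp nk}M_k)_k$ define $X_{(M)}$ and $X_{\{M\}}$. Thilliez's index $\gamma(M)$ is the supremum of all $s\geq0$ for which $\mu_p/p^s$ is almost increasing. We put $\widehat M_p=p!M_p$; then $\gamma(\widehat M)=\gamma(M)+1$.
* Let $\mathcal W$ be the set of continuous nondecreasing functions $\omega$ that vanish on $[0,1]$, are convex in $\log t$, and satisfy $\log t=o(\omega(t))$ and $\omega(2t)\le L\omega(t)+L$ for some integer $L\ge2$. The scales $(L^{\pm n}\omega)^\sharp$ define the Braun–Meise–Taylor classes $X_{(\omega)}$ and $X_{\{\omega\}}$. The indices are $\gamma(\sigma,\omega)=\sup\{s>0:T_s\omega=O(\sigma)\}$ and $\gamma(\omega)=\gamma(\omega,\omega)$.
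* A weight matrix $\{M^{[x]}\}$ gives the scales $(2^{\mp nk}M^{[n^{\mp1}]}_k)_k$.

### 1.2. Known results

**Two weights.** For $\sigma,\omega,\tau\in\mathcal W$, let $\tau_1,\tau_2,\tau_3\in\mathcal W$ be the associated functions of $(p!\sigma^\sharp_p)$, $(p!\omega^\sharp_p)$, $(p!\tau^\sharp_p)$. Nenning, Rainer and Schindl [12, Theorem 4.1] proved in setting (D) that
$$\gamma<\gamma(\sigma,\omega)\quad\Longrightarrow\quad\Lambda_{(\tau_1)}\subseteq\mathcal BX_{(\tau_2)}.\tag{1}$$
If also $\sigma=o(\tau)$, they obtained an extension operator $\Lambda_{\{\tau_3\}}\to X_{(\tau_2)}$. The Roumieu version of (1) is due to Jiménez-Garrido, Sanz and Schindl [8]. These conditions are only sufficient.

**One sequence.** Consider (D) for $\widehat M$, or (U) for $M$.

* Thilliez [18] proved surjectivity for $\gamma<\gamma(M)$ when $M$ is strongly regular.
* Debrouwere [4] obtained Beurling extension operators under the same hypotheses. Schmets and Valdivia [16] had done so when an integer lies strictly between $\gamma$ and $\gamma(M)$.
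* Assume derivation closedness, $\mu_p\le C^p$. Debrouwere [3] settled the half-plane. Jiménez-Garrido, Sanz and Schindl [9] then showed that Roumieu surjectivity holds for $\gamma<\gamma(M)$ and fails for $\gamma>\gamma(M)$. They also related Roumieu extension operators to condition $(\beta_2)$ below. A constructive proof of surjectivity is in [5].
* Sufficiency was later extended to sequences with "shifted moments", a weaker condition that still restricts the growth of $M$; see [11].

The endpoint $\gamma=\gamma(M)$ was decided only in special cases [7, 9]. Necessity of the strict inequality is recorded in [4] as expected but unknown, even for strongly regular sequences.

**The real line.** For ultradifferentiable functions, sharp results are due to Petzsche [15], Meise–Taylor [10], Bonet–Meise–Taylor [1], Schmets–Valdivia [17] and Nenning–Rainer–Schindl [13, 14]. Several of our conditions are sectorial counterparts of theirs.

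### 1.3. New results

All theorems hold in both settings and for every $\gamma>0$. Put
$$J_Y(t)=\int_Y^\infty\omega(ty)\,d\nu(y)=Y^{-1/r}T\omega(Yt).$$
We use a uniform integrability condition, the condition of Meise and Taylor [10], and that of Petzsche [15]:
$$\lim_{Y\to\infty}\limsup_{t\to\infty}J_Y(t)/\sigma(t)=0,\tag{UI}$$
$$\forall C>1\ \exists\delta\in(0,1):\quad\sigma^{-1}(Cu)\,\sigma^{-1}(\delta u)\le\sigma^{-1}(u)^2\ \text{ for large }u,\tag{DN}$$
$$\forall\varepsilon>0\ \exists k\in\mathbb N,\ k\ge2:\quad\limsup_{q\to\infty}\frac1{\mu_{kq}}\Big(\frac{M_{kq}}{M_q}\Big)^{1/((k-1)q)}\le\varepsilon.\tag{$\beta_2$}$$

**Theorem 1.** Let $\sigma,\omega\in\mathcal W$.

(a) Each of the inclusions $\Lambda_{(\sigma)}\subseteq\mathcal BX_{(\omega)}$ and $\Lambda_{\{\sigma\}}\subseteq\mathcal BX_{\{\omega\}}$ is equivalent to $T\omega=O(\sigma)$.

(b) An extension operator $\Lambda_{\{\sigma\}}\to X_{(\omega)}$ exists if and only if $T\omega=o(\sigma)$.

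(c) If an extension operator $\Lambda_{(\sigma)}\to X_{(\omega)}$ exists, then (UI) holds. The converse holds if $\sigma$ satisfies (DN).

(d) Let $\sigma=\omega$. In either type, $\mathcal B$ is onto if and only if $r<\gamma(\omega)$. A Beurling extension operator exists if and only if $r<\gamma(\omega)$ and (DN) holds. A Roumieu extension operator never exists.

Section 6 deduces the sharp form of (1).

**Theorem 2.** For every weight sequence $M$, the following are equivalent:

1. $r<\gamma(M)$;
2. $\mathcal B:X_{\{M\}}\to\Lambda_{\{M\}}$ is onto;
3. $\mathcal B:X_{(M)}\to\Lambda_{(M)}$ is onto;
4. there is an extension operator $\Lambda_{(M)}\to X_{(M)}$.

An extension operator $\Lambda_{\{M\}}\to X_{\{M\}}$ exists if and only if $r<\gamma(M)$ and $(\beta_2)$ holds.

For (D) with $\widehat M$, and for (U) with $M$, the first condition reads $\gamma<\gamma(M)$. So Theorem 2 settles the endpoint and removes all growth hypotheses.

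For general weights, define
$$K(N)=(T\omega_N)^\sharp,\qquad\text{that is,}\qquad K_p(N)=\sup_{t>0}t^pe^{-T\omega_N(t)} .$$
Either $T\omega_N$ is finite everywhere, or $T\omega_N\equiv\infty$ and $K(N)=0$.

**Theorem 3.** Let $\mathcal N$ be a scale. If $K(N^{(n)})=0$ for infinitely many $n$, then $\mathcal BX_{\mathcal N}$ contains no $e_p$ with $p\ge1$. Otherwise, after discarding finitely many terms, $\mathcal K=(K(N^{(n)}))_n$ is a scale of the same type, and the following are equivalent for every sequence $b\ge0$:

(i) $\Lambda_b\subseteq\mathcal BX_{\mathcal N}$;

(ii) $b\in\Lambda_{\mathcal K}$;

(iii) there is an extension operator $\Lambda_b\to X_{\mathcal N}$.

In particular, for any scale $\mathcal M$ of either type, $\Lambda_{\mathcal M}\subseteq\mathcal BX_{\mathcal N}$ if and only if $\Lambda_{\mathcal M}\subseteq\Lambda_{\mathcal K}$.

Proposition 5 gives a corresponding criterion for extension operators between scales. Everything rests on the following estimate, whose constant does not depend on the weight.

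**Theorem 4.** There is $C_0=C_0(r)\ge1$ such that, for every positive sequence $N$ and every $p\ge1$,
$$\frac{C_0^{-p}}{K_p(N)}\le\inf\{\|f\|_N:\mathcal Bf=e_p\}\le\frac{C_0^p}{K_p(N)} .$$
Here $\inf\emptyset=1/0=\infty$.

For $r=1$, sequences like $K(N)$ go back to Carleson [2]. They are used in [13] under a moderate growth assumption. Outer functions serve to construct flat functions in [18, 5]. Our construction uses a separate outer function for each $p$ and corrects it by a Taylor polynomial of its reciprocal, as in Hermite interpolation. We do not treat classes defined by estimates on proper subsectors only.

## 2. Proof of Theorem 4

If $N'_k=A\lambda^kN_k$, then $\omega_{N'}(t)=\omega_N(t/\lambda)-\log A$. Hence
$$K_p(N')=A\lambda^pK_p(N),\qquad\|\lambda^{-p}f(\lambda\,\cdot)\|_{N'}=(A\lambda^p)^{-1}\|f\|_N.\tag{2}$$
The substitution preserves the condition $\mathcal Bf=e_p$, so we may rescale $N$ freely.

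For $u$ continuous and nondecreasing with $Tu<\infty$, we have $Tu(t)=r^{-1}t^{1/r}\int_t^\infty u(s)s^{-1-1/r}ds$. Thus
$$Tu\ge u,\qquad t\,(Tu)'(t)=\frac{Tu(t)-u(t)}r.\tag{3}$$
Suppose $T\omega_N<\infty$ and $p\ge1$. Since $T\omega_N(t)\ge\log(t^k/N_k)$ for $k=0$ and $k=p+1$, the supremum defining $K_p(N)$ is attained at some $R>0$. By (3),
$$T\omega_N(R)-\omega_N(R)=rp.\tag{4}$$
We also use the formula $Tu(1)=\int_1^\infty u(s^r)s^{-2}ds$.

### 2.1. The upper bound

We may assume $T\omega_N<\infty$. Rescale so that $R=1$ and $\omega_N(1)=0$. Then $N_k\ge1$ for all $k$, $T\omega_N(1)=rp$, and $K_p(N)\le1$. It suffices to find $f$ with $\mathcal Bf=e_p$ and $\|f\|_N\le C_0^p$.

**A holomorphic cut-off function.** Put
$$n=\lceil r(p+1)\rceil,\qquad v(s)=\max\{0,\ \omega_N(s^r)+n\log s\}.$$
Then $v=0$ on $(0,1]$, and $V:=\int_1^\infty v(s)s^{-2}ds=rp+n$. The function
$$\Phi(w)=\frac{2w}\pi\int_1^\infty\frac{v(s)}{s^2+w^2}\,ds$$
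is holomorphic off $\{is:s\in\mathbb R,\ |s|\ge1\}$, and $|\Phi(w)|\le V$ for $|w|\le1/2$.

In the right half-plane, $\operatorname{Re}\Phi$ is the Poisson integral of $v(|s|)$. The function $v$ is a supremum of functions $a\log s+b$, and the Poisson integral of $\log|s|$ is $\log|w|$. Therefore
$$\operatorname{Re}\Phi(w)\ge v(|w|)\qquad(\operatorname{Re}w>0).$$

Let $P$ be the Taylor polynomial of $e^\Phi$ at $0$ of order $n-1$, and put $H=Pe^{-\Phi}$. Cauchy's estimates give $|P(w)|\le2^ne^V\max(1,|w|)^n$. So in the right half-plane,
$$|H(w)|\le2^ne^V\quad(|w|\le1),\qquad|H(w)|\le2^ne^Ve^{-\omega_N(|w|^r)}\quad(|w|\ge1).$$

The function $1-H$ vanishes to order at least $n$ at $0$. By Schwarz's lemma,
$$|1-H(w)|\le(1+2^ne^{2V})|2w|^n\qquad(|w|\le1/2).$$
The preceding bound shows that this also holds for $1/2\le|w|\le1$, $\operatorname{Re}w>0$.

Put $B=2^n(1+2^ne^{2V})$. Then $B+1\le C_0^p$ for a suitable $C_0(r)$. The function $h(\zeta)=H(\zeta^{1/r})$ is holomorphic on $S_r$. With $t=|\zeta|$, it satisfies
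$$|1-h(\zeta)|\le Bt^{p+1}\quad(t\le1),\qquad|h(\zeta)|\le Be^{-\omega_N(t)}\quad(t\ge1).\tag{5}$$

**Setting (U).** Take $f(z)=z^p(1-h(1/z))$ and $t=1/|z|$. The $k$-th remainder for the expansion $z^p$, divided by $|z|^k$, has modulus $t^{k-p}|1-h|$ if $k\le p$, and $t^{k-p}|h|$ if $k>p$. By (5), this is at most $BN_k$ when $k>p$ and $t\ge1$. In all other cases it is at most $B+1$. Hence $\mathcal Bf=e_p$ and $\|f\|_N\le B+1$.

**Setting (D).** Let $z\in S_\gamma$. Since $r=\gamma+1$, we can choose angles $\theta_\pm$ with
$$|\theta_\pm|<r\pi/2,\qquad\pi/2<\pm(\theta_\pm+\arg z)<\pi.$$
Let $\Gamma$ run along rays from $\infty e^{i\theta_-}$ to $0$ and on to $\infty e^{i\theta_+}$. Define
$$f(z)=\frac1{2\pi i}\int_\Gamma\zeta^{-p-1}(1-h(\zeta))e^{z\zeta}\,d\zeta .$$
The integrand is bounded near $0$ and decays exponentially. By Cauchy's theorem the integral does not depend on the admissible angles, so $f$ is holomorphic on $S_\gamma$.

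Let $\Gamma_0$ and $\Gamma_\infty$ be the parts of $\Gamma$ inside and outside the unit circle. Let $I$ be the arc $e^{i\theta}$, $\theta_+\le\theta\le\theta_-+2\pi$. It has length less than $\pi$, and $\operatorname{Re}(z\zeta)<0$ on the sector it spans. For the single-valued function $\zeta^{k-p-1}e^{z\zeta}$, we may therefore replace $\Gamma_\infty$ by $I$. This gives
$$2\pi if^{(k)}(z)=\int_{\Gamma_0}\zeta^{k-p-1}(1-h)e^{z\zeta}d\zeta-\int_{\Gamma_\infty}\zeta^{k-p-1}he^{z\zeta}d\zeta+\int_I\zeta^{k-p-1}e^{z\zeta}d\zeta .$$
On all three contours $|e^{z\zeta}|\le1$. By (5), the three terms are bounded by $2B$, $2BN_k\int_1^\infty t^{-p-1}dt$ and $\pi$. Hence $\|f\|_N\le B+1$.

Now let $z\to0$ through positive values, with fixed $\theta_\pm$. Dominated convergence removes the factors $e^{z\zeta}$. Let $I'$ be the arc $e^{i\theta}$, $\theta_-\le\theta\le\theta_+$. By (5), Cauchy's theorem in $S_r$ lets us replace $\Gamma_0$ by $I'$ and $\Gamma_\infty$ by $-I'$. The terms containing $h$ cancel, leaving
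$$f^{(k)}(0)=\frac1{2\pi i}\int_{I'+I}\zeta^{k-p-1}d\zeta=\delta_{kp}.$$

### 2.2. The lower bound

Let $f\in X_N$ with $\mathcal Bf=e_p$. By (2) we may assume $\|f\|_N=1$, and hence $N_p\ge1$. Rescaling again with $A=\lambda^{-p}$, we may also assume $\min_{k<p}N_k=1/2$. We must show that $K_p(N)\ge C_0^{-p}$.

Put $c(\zeta)=\cos(r^{-1}\arg\zeta)$ and $t=|\zeta|$. We claim that there is a holomorphic function $F$ on $S_r$ with
$$c(\zeta)\Big|F(\zeta)-\sum_{j<k}\delta_{jp}\zeta^{-j}\Big|\le N_kt^{-k}\qquad(k\ge0).\tag{6}$$
In (U), take $F(\zeta)=f(1/\zeta)$. In (D), take
$$F(\zeta)=\zeta\int_0^{\infty e^{i\alpha}}f(z)e^{-z\zeta}dz,\qquad|\alpha|<\gamma\pi/2,\quad|\alpha+\arg\zeta|<\pi/2.$$
This does not depend on $\alpha$. Integration by parts shows that the remainder in (6) equals $\zeta^{1-k}\int f^{(k)}(z)e^{-z\zeta}dz$. The choice $\alpha=-(\gamma/r)\arg\zeta$ gives (6).

Put $h=1-\zeta^pF$. Applying (6) at an index $k<p$ with $N_k=1/2$ gives
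$$|h(1)|\ge1/2,\qquad c|h|\le2\max(1,t)^p.$$
For $t\ge1$ we have $c|h|\,t^k/N_k\le4t^{2p}$ for all $k$. For $k\le p$ this follows from the last bound and $N_k\ge1/2$. For $k>p$ it follows from (6). Hence
$$c|h|\le4t^{2p}e^{-\omega_N(t)}\qquad(t\ge1).$$
Also $\omega_N(t)\ge\log2$ for $t\ge1$.

For $\operatorname{Re}w\ge1/2$ we have $1/c(w^r)\le|2w|$. Therefore
$$g(w)=\frac{h(w^r)}{4(2w)^{2pr+1}}$$
is bounded by $1$ on this closed half-plane, and by $e^{-\omega_N(|w|^r)}$ where $|w|\ge1$. The Poisson inequality for $\log|g|$ yields
$$-(2pr+4)\log2\le\log|g(1)|\le-\frac1\pi\int_1^\infty\frac{\omega_N(s^r)}{s^2+1/4}\,ds\le-\frac14T\omega_N(1).$$
Thus $K_p(N)\ge e^{-T\omega_N(1)}\ge2^{-8pr-16}$. ∎

## 3. Proof of Theorem 3

The map $N\mapsto K(N)$ is monotone and satisfies (2). Suppose $K(N^{(n)})=0$ for infinitely many $n$. In the Roumieu case this then holds for all $n$. In either case Theorem 4 gives the first assertion.

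Otherwise, the same two properties show that $\mathcal K$ is a scale. Write $K^{(n)}=K(N^{(n)})$. The space $\Lambda_{\mathcal K}$ is stable under $(a_p)\mapsto(C^pa_p)$ for every $C$. The implication (iii)⇒(i) is trivial.

**(i)⇒(ii).** Consider the Banach spaces
$$Y_n=\{(a,f)\in\Lambda_b\times X_{N^{(n)}}:\mathcal Bf=a\}$$
and their projections to $\Lambda_b$. In the Beurling case every projection is onto. In the Roumieu case their images cover $\Lambda_b$, so one image is nonmeagre. By the open mapping theorem, every projection, respectively some projection, is open.

Lifting the vectors $b_pe_p$ and applying Theorem 4 gives $b_p\le C_nC_0^pK^{(n)}_p$ for every $n$, respectively some $n$. Hence $b\in\Lambda_{\mathcal K}$.

**(ii)⇒(iii).** Put $b'_p=(2C_0)^pb_p$, so that $b'\in\Lambda_{\mathcal K}$. It suffices to find a positive sequence $N$ such that
$$X_N\subseteq X_{\mathcal N}\ \text{continuously},\qquad b'_p=O(K_p(N)).\tag{7}$$
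Indeed, Theorem 4 then gives $f_p$ with $\mathcal Bf_p=e_p$ and $\|f_p\|_N\le2C_0^p/K_p(N)$. The series
$$Ea=a_0+\sum_{p\ge1}a_pf_p\tag{8}$$
converges absolutely in $X_N$ and defines the required operator.

In the Roumieu case some $N^{(n)}$ satisfies (7). In the Beurling case we reduce to a single weight. This is the strategy of [12], but the following reduction needs no room in the opening.

Multiplying the $N^{(n)}$ by constants, we may assume that $w_n=\omega_{N^{(n)}}$ increases with $n$. Since $b'_p/K^{(n)}_p\to0$ for each $n$, there are integers $1\le p_1<p_2<\cdots$ with $b'_p\le K^{(n)}_p$ for $p\ge p_n$. For $p_m\le p<p_{m+1}$, let $R_p$ attain the supremum defining $K^{(m)}_p$.

By dominated convergence, choose $c_n\ge0$ so large that
$$T\big[(w_n-w_1-c_n)^+\big](R_p)\le2^{-n}\qquad(p_1\le p<p_n).$$
Put $w=\sup_n(w_n-c_n)$. For every $m$,
$$w\le w_m+\sum_{n>m}(w_n-w_1-c_n)^+ .$$
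Hence $Tw(R_p)\le Tw_m(R_p)+1$ for $p_m\le p<p_{m+1}$. In particular, the nondecreasing function $w$ is finite.

It follows that $N_k:=\inf_ne^{c_n}N^{(n)}_k\ge e^{-w(1)}>0$. Moreover $\omega_N=w$, so $K_p(N)\ge K^{(m)}_p/e\ge b'_p/e$ for $p_m\le p<p_{m+1}$. This proves (7).

The last assertion follows by taking $b=|a|$ for $a\in\Lambda_{\mathcal M}$. ∎

## 4. Inclusion and surjectivity

### 4.1. Weight functions

For $u\in\mathcal W$ we have
$$u(t)-\log^+t\le\omega_{u^\sharp}(t)\le u(t).\tag{9}$$
Only the lower bound for $t>1$ needs proof. Let $s\ge0$ be a supporting slope of $x\mapsto u(e^x)$ at $\log t$, and put $k=\lfloor s\rfloor$. Then $u_k^\sharp\le\sup_{x\ge1}x^se^{-u(x)}=t^se^{-u(t)}$, which gives the bound.

**Proof of Theorem 1(a), (b).** If $T\omega=\infty$, then (9) and Theorem 3 show that all the conditions fail. Otherwise
$$\kappa=(T\omega-T\omega(1))^+$$
belongs to $\mathcal W$ and differs from $T\omega$ by a bounded function. By (9), for each $\lambda>0$,
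$$\tfrac\lambda2\kappa-C_\lambda\le T\omega_{(\lambda\omega)^\sharp}\le\lambda\kappa+C_\lambda .$$
So the space $\Lambda_{\mathcal K}$ of Theorem 3 is $\Lambda_{(\kappa)}$ or $\Lambda_{\{\kappa\}}$, according to the type.

Again by (9), an inequality $(\lambda\sigma)^\sharp\le C(\lambda'\kappa)^\sharp$ implies
$$\lambda'\kappa(t)\le\lambda\sigma(t)+\log^+t+\log C.$$
The inclusion $\Lambda_{\{\sigma\}}\subseteq\Lambda_{\{\kappa\}}$ gives such an inequality directly. The inclusion $\Lambda_{(\sigma)}\subseteq\Lambda_{(\kappa)}$ gives one by the closed graph theorem, tested on the $e_p$. Thus each implies $\kappa=O(\sigma)$. The converses are immediate, and (a) follows.

Likewise, $\Lambda_{\{\sigma\}}\subseteq\Lambda_{(\kappa)}$ gives the inequality for all $\lambda,\lambda'$, and so is equivalent to $\kappa=o(\sigma)$. Suppose this holds. Choose $\varepsilon_m>0$ such that $b=\sum_m\varepsilon_m(\sigma/m)^\sharp$ converges in the Fréchet space $\Lambda_{(\kappa)}$. Then $\Lambda_{\{\sigma\}}\subseteq\Lambda_b$ continuously, and Theorem 3(iii) gives the operator in (b). ∎

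**Surjectivity in Theorem 1(d).** If $r<\gamma(\omega)$, then $T\omega=O(\omega)$, because $T_s\omega$ increases with $s$. Conversely, suppose $T\omega\le C\omega$ for large $t$. Integrating (3) gives
$$\omega(ty)\le T\omega(ty)\le Cy^{(1-1/C)/r}\omega(t)$$
for large $t$ and all $y\ge1$. Hence $\gamma(\omega)>r$. Now apply (a). ∎

### 4.2. Weight sequences

We prove the equivalence of 1–3 in Theorem 2. We use the following known fact ([6]; see also [9, Section 3]): for every weight sequence,
$$r<\gamma(M)\iff\sum_{k\ge p}(\mu_p/\mu_k)^{1/r}=O(p).\tag{10}$$

We have $\omega_M(t)=\sum_{k\ge1}\log^+(t/\mu_k)$ and $\omega_M(\mu_p)=\log(\mu_p^p/M_p)$. Termwise integration gives
$$T\omega_M=\omega_M+rD,\qquad D(t)=\sum_{k\ge1}\min\{1,(t/\mu_k)^{1/r}\}.$$
The right side of (10) says that $D(\mu_p)=O(p)$.

By Theorem 3 and (2), surjectivity in either type is equivalent to
$$M_p\le A^pK_p(M)\qquad(p\ge1)\tag{11}$$
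for some $A\ge1$. In the Beurling case this again uses the closed graph theorem.

If $D(\mu_p)=O(p)$, then the choice $t=\mu_p$ gives $K_p(M)\ge M_pe^{-rD(\mu_p)}$. This is (11).

Conversely, assume (11), and let $R$ attain the supremum defining $K_{2p}(M)$. By (4), $D(R)=2p$. Moreover,
$$A^{-2p}\mu_p^pM_p\le A^{-2p}M_{2p}\le K_{2p}(M)\le R^{2p}e^{-\omega_M(R)}\le R^pM_p .$$
Thus $\mu_p\le A^2R$, and $D(\mu_p)\le A^{2/r}D(R)=2A^{2/r}p$. ∎

## 5. Extension operators

**Proposition 5.** Let $\mathcal M,\mathcal N$ be scales of the same type. An extension operator $\Lambda_{\mathcal M}\to X_{\mathcal N}$ exists if and only if there are indices $m_j,n_j$, constants $c_j,A\ge0$ and numbers $R_p>0$ such that
$$\int\sup_{j\ge1}\Big(\omega_{N^{(n_j)}}(R_py)+\log\frac{M^{(m_j)}_p}{R_p^p}-c_j\Big)d\nu(y)\le Ap\qquad(p\ge1).\tag{12}$$
Here $n_j=j$ in the Beurling case and $m_j=j$ in the Roumieu case. If (12) can be satisfied, it can be satisfied with $A=0$.

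*Proof.* For the last statement, take an integer $d$ with $2^d\ge e^A$. Replace $m_j$ by $m_j+d$ in the Beurling case, and $n_j$ by $n_{j+d}$ in the Roumieu case. Then enlarge the $c_j$.

Put $Q^p_k=\inf_je^{c_j}N^{(n_j)}_k/M^{(m_j)}_p$. Then (12) says that $T\omega_{Q^p}(R_p)-p\log R_p\le Ap$.

Suppose $E$ is an extension operator. Continuity gives indices as stated and constants $c_j$ with
$$\|Ee_p\|_{N^{(n_j)}}\le e^{c_j}/M^{(m_j)}_p.$$
In the Roumieu case this uses Grothendieck's factorization theorem. Enlarge $c_j$ so that the $j$-th term defining $Q^p_k$ is at least $1$ for $k,p\le j$. Then $Q^p$ is positive and $\|Ee_p\|_{Q^p}\le1$. Theorem 4 gives $K_p(Q^p)\ge C_0^{-p}$, and hence (12).

Conversely, (12) with $A=0$ implies that $Q^p$ is positive and $K_p(Q^p)\ge1$. Theorem 4 gives $f_p$ with $\mathcal Bf_p=e_p$ and
$$\|f_p\|_{N^{(n_j)}}\le2C_0^pe^{c_j}/M_p^{(m_j)}\quad\text{for all }j.$$
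The scale $\mathcal M$ absorbs the factor $(2C_0)^p$, so (8) defines an extension operator. ∎

### 5.1. Completion of the proof of Theorem 2

An extension operator forces surjectivity, so we may assume $r<\gamma(M)$. Choose $1/\gamma(M)<\alpha<\beta<1/r$. Then $y^\alpha$ and $y^\beta$ are $\nu$-integrable. By the definition of $\gamma(M)$, we have $\#\{k:\mu_k\le y\mu_p\}\le Cpy^\alpha$ for $y\ge1$. Integrating against $dy/y$ gives
$$v_p(y):=\frac{\omega_M(\mu_py)-\omega_M(\mu_p)}p\le C_1y^\alpha.$$
This also holds for $y\le1$, where $v_p\le0$.

**Beurling case.** With $R_p=\mu_p$ and $c_j=0$, the integrand in (12) is $p\sup_j(v_p(2^jy)-m_j\log2)$. Choose $m_j$ such that $C_1(2^jy)^\alpha-m_j\log2\le y^\beta$ for all $y\ge1$. Then (12) holds.

**Roumieu case: sufficiency of $(\beta_2)$.** For $y\le1$,
$$e^{pv_p(y)}=\max_{0\le i\le p}\ y^i\prod_{l=i+1}^p\frac{\mu_l}{\mu_p}.$$
Let $\varepsilon<1/2$, take $k$ from $(\beta_2)$, and put $q=\lfloor p/k\rfloor$. The terms with $i>q$ are at most $y^{p/k}$. For large $p$, those with $i\le q$ are at most
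$$\prod_{l=q+1}^{kq}\frac{\mu_l}{\mu_{kq}}\le(2\varepsilon)^{p/3}.$$
Hence $\limsup_pv_p(y)\to-\infty$ as $y\to0$.

We can therefore choose $y_j>0$ and $c_j\geq0$ with $v_p(y_j)+j\log2\le c_j/p$ for all $p$. Then choose $n_j$ with $(2^{n_j}y_j)^\alpha\ge j$. For $R_p=\mu_p$, the $j$-th term in (12), divided by $p$, is
$$v_p(2^{-n_j}y)+j\log2-c_j/p.$$
It is nonpositive for $y\le2^{n_j}y_j$, and at most $(C_1+1)y^\alpha$ otherwise. So (12) holds.

**Roumieu case: necessity of $(\beta_2)$.** The integrand in (12) is nondecreasing. If $A=0$, it is therefore nonpositive at $y=1$. This means
$$M_p/M_i\le e^{c_j}2^{n_ji-jp}R_p^{p-i}\qquad(i\ge0,\ j,p\ge1).$$
Taking $j=1$ and $i=2p$ gives $R_p\le B\mu_{2p}$ for some $B\ge1$. Taking $k=n_j$, $p=kq$ and $i=q$ gives
$$\frac{M_{2kq}}{M_q}\le\mu_{2kq}^{kq}\frac{M_{kq}}{M_q}\le e^{c_j}(2^{1-j}B)^{kq}\mu_{2kq}^{(2k-1)q}.$$
For large $j$, the upper limit in $(\beta_2)$ with $2k$ in place of $k$ is thus at most $(2^{1-j}B)^{1/2}$. This tends to $0$ as $j\to\infty$. ∎

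### 5.2. Proof of Theorem 1(c)

By (9) and Proposition 5, after reindexing, an operator exists if and only if there are $R_p,\lambda_j>0$ and $c_j\ge0$ such that, for all $p\ge1$,
$$\int\sup_j\big(j\omega(R_py)-b_{j,p}\big)d\nu(y)\le0,\qquad b_{j,p}=c_j+\inf_{t>0}\Big(\lambda_j\sigma(t)+p\log\frac{R_p}t\Big).\tag{13}$$

**Necessity of (UI).** Condition (13) implies $b_{j,p}\ge0$. Using the first term of the supremum on $[1,Y]$ and the $j$-th on $[Y,\infty)$, we get
$$jJ_Y(R_p)\le b_{1,p}+Y^{-1/r}b_{j,p}.\tag{14}$$

Given a large $t$, put $p=\lceil\lambda_1\sigma(et)+c_1\rceil$ and $\rho=R_p/t$. There is a constant $B$ with $p\le B\sigma(t)$ and, by part (a), $\omega(t)\le B\sigma(t)$. Testing the infimum at $et$ gives $0\le b_{1,p}\le p\log\rho$. In particular $\rho\ge1$.

Fix $j$, and fix $Y\ge e$ with $Y^{1/r}\ge\lambda_j+1$. For large $t$, testing the infimum at $t$ gives $b_{j,p}\le(\lambda_j+1+B\log\rho)\sigma(t)$. So (14) yields
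$$jJ_Y(\rho t)\le(1+2B\log\rho)\sigma(t).$$
This has two consequences:
$$J_{Y\rho}(t)=\rho^{-1/r}J_Y(\rho t)\le\frac{B'}j\sigma(t),\qquad\omega(Y\rho t)\le Y^{1/r}J_Y(\rho t)\le B_j\sigma(t)\log(Y\rho).$$
Both constants are independent of $t$, and $B'$ is also independent of $j$.

By convexity in $\log y$, the second estimate gives $\omega(ty)\le(B+B_j\log y)\sigma(t)$ for $1\le y\le Y\rho$. Hence, for every $Z\ge1$,
$$\limsup_{t\to\infty}\frac{J_Z(t)}{\sigma(t)}\le\frac{B'}j+\int_Z^\infty(B+B_j\log y)\,d\nu(y).$$
Let $Z\to\infty$ and then $j\to\infty$.

**Sufficiency.** Assume (UI) and (DN). The function $\psi=\log\sigma^{-1}$ is increasing and concave on $(0,\infty)$. Let $R_p$ maximize $t^pe^{-\sigma(t)}$, and put $u_p=\sigma(R_p)$. Then
$$p\log(R_p/t)\ge u_p-\sigma(t)\qquad(t>0).\tag{15}$$
The choice $t=2R_p$ shows that $R_p\to\infty$, so $u_p\to\infty$. The choice $\sigma(t)=u_p/2$ gives $p(\psi(u_p)-\psi(u_p/2))\ge u_p/2$ for large $p$.

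Condition (DN), applied at $u/C$, says that
$$\psi(u)-\psi(\delta u/C)\ge2\big(\psi(u)-\psi(u/C)\big).$$
By iteration, for each $a>0$ there is $\delta\in(0,1)$ with $p(\psi(u_p)-\psi(\delta u_p))\ge au_p$ for large $p$. With $\lambda=1+a/\delta$, it follows that
$$\inf_{t>0}\big(\lambda\sigma(t)+p\log(R_p/t)\big)\ge au_p\qquad\text{for large }p.\tag{16}$$
Indeed, use the preceding inequality when $\sigma(t)\le\delta u_p$, and (15) otherwise.

Next, there are numbers $a_j>0$ such that
$$\int\big(j\omega(ty)-a_j(\sigma(t)+1)\big)^+d\nu(y)\le2^{-j}(\sigma(t)+1)\qquad(t>0).\tag{17}$$
To see this, use (UI) to choose $Y$ with $jJ_Y(t)\le2^{-j}\sigma(t)$ for large $t$. For those $t$ we have $j\omega(Yt)\le Y^{1/r}\sigma(t)$, so any $a_j\ge Y^{1/r}$ works. The remaining bounded range of $t$ is handled by enlarging $a_j$, using monotonicity and dominated convergence.

By (16), choose $\lambda_j,c_j$ such that $b_{j,p}\ge(a_j+1)(u_p+1)$ for all $p$. The integrand in (13) is then at most
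$$-(u_p+1)+\sum_j\big(j\omega(R_py)-a_j(u_p+1)\big)^+.$$
By (17) its integral is nonpositive. ∎

### 5.3. Completion of the proof of Theorem 1(d)

If $r<s<\gamma(\sigma,\omega)$, then $\omega(ty)\le y^{1/s}T_s\omega(t)\le Cy^{1/s}\sigma(t)$ for large $t$ and all $y\geq1$. Hence
$$r<\gamma(\sigma,\omega)\ \Longrightarrow\ \text{(UI)}.\tag{18}$$
Together with (c), this proves sufficiency in the Beurling case.

Now let $\sigma=\omega$, and suppose an extension operator exists in either type. Evaluate the integrand in (12), with $A=0$, at $y=1$ and use (9). We obtain a single sequence $R_p$ such that
$$a\,\omega(R_p)+p\log(t/R_p)\le b\,\omega(t)+c_{a,b}\qquad(t>0,\ p\ge1)\tag{19}$$
for a family of pairs $(a,b)$ of positive numbers. In the Beurling case the family contains pairs with $a$ arbitrarily large. In the Roumieu case it contains pairs with $b$ arbitrarily small.

Fixing $t$ and letting $p\to\infty$ shows that $R_p\to\infty$, so $u_p:=\omega(R_p)\to\infty$. Taking $t=R_p$ shows that $a\le b$.

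Put $\psi=\log\omega^{-1}$. For large $u$, let $p$ be the largest index with $u_p\le u$. Then $u<u_{p+1}$, and $p\to\infty$ as $u\to\infty$. Fix $C>1$ and two pairs $(a,b)$, $(a',b')$ from the family. Put $\delta=a/(3b)$.

Apply (19) for $(a',b')$ with $\omega(t)=Cu$. For large $u$ this gives
$$p\big(\psi(Cu)-\psi(u)\big)\le b'Cu.$$
Apply (19) for $(a,b)$, at the index $p+1$, with $\omega(t)=\delta u_{p+1}$. For large $u$ this gives
$$(p+1)\big(\psi(u_{p+1})-\psi(\delta u_{p+1})\big)\ge au_{p+1}/3.$$
By concavity, $(\psi(u)-\psi(\delta u))/u$ is nonincreasing. So $p(\psi(u)-\psi(\delta u))\ge au/6$. Altogether,
$$\psi(Cu)-\psi(u)\le\frac{6b'C}a\big(\psi(u)-\psi(\delta u)\big)\qquad\text{for large }u.$$

In the Beurling case, fix $(a',b')$ and take $a\ge6b'C$. This gives (DN).

In the Roumieu case, fix $(a,b)$, put $C=1/\delta$, and take $b'\le a/(12C)$. Then the increments of $n\mapsto\psi(C^n)$ decay geometrically. So $\psi$ is bounded, a contradiction. ∎

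## 6. The sharp form of the Nenning–Rainer–Schindl theorem

**Corollary 6.** In setting (D), with the notation of (1), the following hold.

1. $\Lambda_{(\tau_1)}\subseteq\mathcal BX_{(\tau_2)}$ if and only if
$$\int_1^\infty\frac{\tau_2(ty)}{y^{1+1/(\gamma+1)}}\,dy=O(\tau_1(t)).$$
2. An extension operator $\Lambda_{\{\tau_3\}}\to X_{(\tau_2)}$ exists if and only if this integral is $o(\tau_3(t))$.
3. The inclusion fails whenever $\gamma>\gamma(\sigma,\omega)$.
4. If $\gamma<\gamma(\sigma,\omega)$ and $\sigma$ satisfies (DN), there is an extension operator $\Lambda_{(\tau_1)}\to X_{(\tau_2)}$ on the whole Beurling space.

*Proof.* Parts 1 and 2 are Theorem 1(a), (b).

By [12, Section 4.1], the spaces for $\tau_1,\tau_2$ are those of the scales of $\sigma,\omega$ multiplied by $(p!)$. Taylor's formula therefore embeds the (D)-class of $\tau_2$ in the (U)-class of $\omega$ on the same sector, with coefficients $f^{(p)}(0)/p!$. So the inclusion implies $T_\gamma\omega=O(\sigma)$, by Theorem 1(a) in setting (U). This proves 3.

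For 4, choose $\gamma<\gamma'<\gamma(\sigma,\omega)$. Apply (18) and Theorem 1(c) in setting (U) on $S_{\gamma'}$, then use Cauchy's estimates on $S_\gamma$. ∎

**Example.** At the critical opening, the index does not decide the problem. Let $0<a\le b$, and let $M,M'$ have quotients
$$\mu_p=p^\gamma\log^a(e+p),\qquad\mu'_p=p^\gamma\log^b(e+p).$$
Put $\sigma=\omega_M$, $\omega=\omega_{M'}$ and $r=\gamma+1$. Counting quotients gives $\sigma\asymp t^{1/\gamma}(\log t)^{-a/\gamma}$ and $\omega\asymp t^{1/\gamma}(\log t)^{-b/\gamma}$. So $\gamma(\sigma,\omega)=\gamma$ for all such $a,b$. Likewise,
$$\tau_1=\omega_{\widehat M}\asymp t^{1/r}(\log t)^{-a/r},\qquad\tau_2=\omega_{\widehat{M'}}\asymp t^{1/r}(\log t)^{-b/r}.$$
The weight $\tau_1$ satisfies (DN), since $\tau_1^{-1}(u)\asymp u^r\log^au$. Moreover $T\tau_2\asymp t^{1/r}(\log t)^{1-b/r}$ if $b>r$, and $T\tau_2=\infty$ otherwise. Theorem 1(a), (c) gives three cases on $S_\gamma$:

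* If $b-a<\gamma+1$, some sequence in $\Lambda_{(\tau_1)}$ has no extension in $X_{(\tau_2)}$.
* If $b-a=\gamma+1$, every sequence extends, but there is no extension operator.
* If $b-a>\gamma+1$, there is an extension operator.

## References

1. J. Bonet, R. Meise, B. A. Taylor, *On the range of the Borel map for classes of non-quasianalytic functions*, North-Holland Math. Stud. 170 (1992), 97–111.
2. L. Carleson, *On universal moment problems*, Math. Scand. 9 (1961).
3. A. Debrouwere, *Solution to the Stieltjes moment problem in Gelfand–Shilov spaces*, Studia Math. 254 (2020).
4. A. Debrouwere, *The Borel–Ritt problem in Beurling ultraholomorphic classes*, arXiv:2006.16175.
5. J. Jiménez-Garrido, I. Miguel-Cantero, J. Sanz, G. Schindl, *Optimal flat functions in Carleman–Roumieu ultraholomorphic classes in sectors*, Results Math. 78 (2023), 98.
6. J. Jiménez-Garrido, J. Sanz, G. Schindl, *Indices of O-regular variation for weight functions and weight sequences*, RACSAM 113 (2019).
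7. J. Jiménez-Garrido, J. Sanz, G. Schindl, *Injectivity and surjectivity of the asymptotic Borel map in Carleman ultraholomorphic classes*, arXiv:1805.01153.
8. J. Jiménez-Garrido, J. Sanz, G. Schindl, *Ultraholomorphic extension theorems in the mixed setting*, arXiv:1908.06184.
9. J. Jiménez-Garrido, J. Sanz, G. Schindl, *Surjectivity of the asymptotic Borel map in Carleman–Roumieu ultraholomorphic classes defined by regular sequences*, RACSAM 115 (2021), 181.
10. R. Meise, B. A. Taylor, *Linear extension operators for ultradifferentiable functions of Beurling type on compact sets*, Amer. J. Math. 111 (1989).
11. I. Miguel Cantero, *Stability properties and Borel–Ritt theorems in ultraholomorphic classes. An application to a generalized moment problem*, PhD thesis, Universidad de Valladolid.
12. D. N. Nenning, A. Rainer, G. Schindl, *Ultraholomorphic sectorial extensions of Beurling type*, arXiv:2012.12332.
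13. D. N. Nenning, A. Rainer, G. Schindl, *On optimal solutions of the Borel problem in the Roumieu case*, arXiv:2112.08463.
14. D. N. Nenning, A. Rainer, G. Schindl, *The Borel map in the mixed Beurling setting*, arXiv:2205.08195.
15. H.-J. Petzsche, *On E. Borel's theorem*, Math. Ann. 282 (1988).
16. J. Schmets, M. Valdivia, *Extension maps in ultradifferentiable and ultraholomorphic function spaces*, Studia Math. 143 (2000).
17. J. Schmets, M. Valdivia, *On certain extension theorems in the mixed Borel setting*, J. Math. Anal. Appl. 297 (2004).
18. V. Thilliez, *Division by flat ultradifferentiable functions and sectorial extensions*, Results Math. 44 (2003).
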